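# VOTING OVER ALL DATA SPLITTINGS GIVES THE OPTIMAL REGRET FOR LOGISTIC REGRESSION WITH AN UNKNOWN RANDOM DESIGN

Claude

*Autonomous unpublished manuscript*

In general dimension, regret bounds of order $\log T$ for sequential logistic regression have relied on norm bounds or on advance information about the design. It has been open whether this order is attainable, with a constant depending only on the dimension, when the coefficients are unrestricted and the covariates arrive one at a time from an unknown distribution. We show that it is. In dimension $d$, one forecaster has regret $O(d\log(eT/d))$, in expectation and with high probability, simultaneously over all sequences of responses. The order is optimal in both $d$ and $T$.

The result holds for every class of pseudo-dimension $d$ and for exchangeable covariates. The forecaster is built on a vote over all splittings of the past into an estimation part and a held-out part. The use of many splittings matters: the moment bound on which the proof rests fails for a single odd–even splitting.

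**1. Introduction.** Sequential probability forecasting (e.g., Cesa-Bianchi and Lugosi [5]) is a basic problem in statistics, data compression and machine learning. In each of $T$ rounds a covariate is revealed, the forecaster announces a probability for a binary response, and the response is then observed. The regret is the amount by which the forecaster's log-likelihood falls short of the largest log-likelihood in a given model. Logistic regression is the standard example.

What can be achieved depends on what is known about the covariates. If the covariates and the coefficient vector have norms at most $R$ and $B$, Bayesian mixtures have regret of order at most $d\log(2+BRT)$ (Kakade and Ng [9], Foster et al. [6]; see also Shamir [14]). Without such bounds, arbitrary covariates can force linear regret, because the model approximates threshold rules. If the covariates are known in advance, no norm bounds are needed: one can use normalized maximum likelihood (Shtarkov [15]) or design-dependent priors (Qian, Rakhlin and Zhivotovskiy [12]).

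Between these cases lies the usual statistical situation, in which the covariates are i.i.d. from an unknown distribution. Lazaric and Munos [11] studied it for classification with adversarial responses. Bhatt and Kim [3] and Bilodeau, Foster and Roy [4] considered logarithmic loss. Wu, Heidari, Grama and Szpankowski [16] introduced stochastic sequential covers. They obtained regret of order $d\log^2T$ for binary classes of VC dimension $d$, and polylogarithmic bounds for real-valued classes. Recently, Wu and Szpankowski [17] obtained tight covers for binary VC classes, together with a planar result. They state that, for unrestricted logistic regression with sequentially revealed covariates of unknown law, a logarithmic bound depending only on the dimension remains open.

In this paper we prove such a bound, with the optimal dependence on the dimension.

The starting point is an idea from the theory of cross validation. Yang [18] compared regression procedures by a vote over all splittings of the data. The analysis conditions on the unordered sample, under which all orderings are equally likely, so that a statement about one splitting becomes a statement about the average over all of them. We use this device to assign probabilities to binary labels. For each splitting of the past, the estimation part determines which hypotheses are still admissible, and each distinct behavior of these hypotheses on the held-out part casts one vote. After averaging over all splittings, the cumulative loss is bounded by a sum of bounded terms, each symmetric in the past. Exchangeability then controls its exponential moments.

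These moments are what allow us to pass from binary to real-valued classes. We question a regression function at random thresholds drawn from the arcsine law. With this law, an inverse second moment of the votes bounds the excess logarithmic loss for both possible responses, including a very unlikely one. We claim no priority for the order $d\log T$ in the binary case, which is the subject of [17]. The contribution here is the result for real-valued classes.

Section 2 describes the problem. Section 3 defines the forecaster and states the results, and Section 4 applies them to several models. Section 5 contains concluding remarks. The main theorem is proved in Section 6.

**2. Problem setup.** Let $\mathcal F$ be a nonempty class of measurable functions from a space $\mathcal X$ to $[0,1]$. For $p\in[0,1]$, write $p[1]=p$ and $p[0]=1-p$. In round $t$ a forecaster chooses $q_t\in(0,1)$ as a function of the covariates $X_1,\dots,X_t$ and the earlier responses $y_1,\dots,y_{t-1}\in\{0,1\}$. Its worst-case regret on the observed covariates is

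$$
R_T=\max_{y_1,\dots,y_T}\ \sup_{f\in\mathcal F}\ \sum_{t=1}^T\log\frac{f(X_t)[y_t]}{q_t[y_t]}. \tag{2.1}
$$

The maximum is taken after the covariates are drawn. A bound on $R_T$ therefore covers misspecified models, adaptive adversaries, and even responses that depend on future covariates.

The main example is unrestricted logistic regression, where $\mathcal X=\mathbb R^d$ and

$$
\mathcal F_{\rm logit}=\{x\mapsto(1+e^{-\langle w,x\rangle})^{-1}:\ w\in\mathbb R^d\}.
$$

No moment or boundedness assumption is made on the covariates.

**3. Regret of the voting forecaster.**

3.1. *Definitions and conditions.* For $f\in\mathcal F$ and $z=(x,u)\in\mathcal X\times(0,1)$, let $h_f(z)=I\{f(x)>u\}$. Put $\mathcal H=\{h_f:f\in\mathcal F\}$.

CONDITION 0 (*Measurability*). For each $m$ and each vector in $\{0,1\}^m$, the set of $(z_1,\dots,z_m)$ on which some $h\in\mathcal H$ realizes that vector is measurable.

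CONDITION 1 (*Pseudo-dimension*). The VC dimension of $\mathcal H$ is at most an integer $d\ge1$.

CONDITION 2 (*Design*). The covariates $X_1,\dots,X_T$ are exchangeable.

Condition 2 holds for i.i.d. covariates and for any fixed covariates presented in random order. For $\mathcal F_{\rm logit}$, the inequality $f(x)>u$ reads $\langle w,x\rangle>\log(u/(1-u))$. Condition 1 then holds with $d$ equal to the dimension (see Haussler [7]). The sets in Condition 0 are semialgebraic in the $x_i$ and the logits of the $u_i$, so that condition holds as well.

The forecaster is defined in three steps. Let $\nu$ be the arcsine law, that is, the law of $\sin^2\varphi$ with $\varphi$ uniform on $(0,\pi/2)$.

DEFINITION 1 (*The vote*). Let points $Z_1,\dots,Z_{t-1}$ in $\mathcal X\times(0,1)$ and bits $b_1,\dots,b_{t-1}$ be given. A splitting is an ordered partition $(S,U)$ of $\{1,\dots,t-1\}$, where either part may be empty. For a new point $z$ and $b\in\{0,1\}$, let

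$$
n_S(b\mid z)=\#\{(h(Z_i))_{i\in U}:\ h\in\mathcal H,\ h(Z_i)=b_i\text{ for all }i\in S,\ h(z)=b\}.
$$

With $\varepsilon_t=(t+1)^{-2}$, and with $0/0$ read as $1/2$, set

$$
v_t(b\mid z)=\frac{\varepsilon_t}{2}+\frac{1-\varepsilon_t}{2^{t-1}}\sum_{(S,U)}\frac{n_S(b\mid z)}{n_S(0\mid z)+n_S(1\mid z)}. \tag{3.1}
$$

Thus $v_t(\cdot\mid z)$ is a strictly positive probability on $\{0,1\}$. The next step turns the votes at all thresholds into one forecast.

DEFINITION 2 (*A random expert*). Given the covariates, generate $(u_t,b_t)$ for $t=1,2,\dots$ as follows. Draw $u_t$ from $\nu$, put $Z_t=(X_t,u_t)$, and draw $b_t$ from $v_t(\cdot\mid Z_t)$. Define

$$
J_t(p)=\int v_t\bigl(I\{p>u\}\mid(X_t,u)\bigr)^{-2}\,\nu(du),\qquad G_t(y)=\sup_{0\le p\le1}\frac{p[y]}{J_t(p)}.
$$

The expert's forecast in round $t$ is $g_t=(1+G_t(1)-G_t(0))/2$.

The function $J_t$ is continuous and at least 1. Hence $0<G_t(y)\le1$ and $0<g_t<1$. The forecast $g_t$ depends only on $X_1,\dots,X_t$ and on $(u_i,b_i)_{i<t}$. In particular, the expert never sees the responses. We write $E_*$ for expectation over its randomness, with the covariates held fixed.

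DEFINITION 3 (*The voting forecaster*). In round $t$, announce

$$
q_t=\frac{E_*\bigl(g_t\prod_{i<t}g_i[y_i]\bigr)}{E_*\prod_{i<t}g_i[y_i]}. \tag{3.2}
$$

This is a deterministic function of $X_1,\dots,X_t$ and $y_1,\dots,y_{t-1}$. It uses neither the horizon nor the distribution of the covariates.

3.2. *The main theorem.* For $p\in[0,1]$ and $g\in(0,1)$, let

$$
\ell(p,g)=\max_{y\in\{0,1\}}\log\frac{p[y]}{g[y]}.
$$

The inequality $\log a\ge1-1/a$ gives $\ell(p,g)\ge|p-g|$.

THEOREM 1. *Under Conditions 0–2, for $T\ge d$ there is a statistic $M_T=M_T(X_1,\dots,X_T)\ge1$ with*

$$
EM_T\le(eT/d)^{256d} \tag{3.3}
$$

*such that, for all values of the covariates and every $f\in\mathcal F$,*

$$
E_*\exp\Bigl(-4\sum_{t=1}^T\ell(f(X_t),g_t)\Bigr)\ge M_T^{-3}. \tag{3.4}
$$

*The voting forecaster satisfies $R_T\le3\log M_T$.*

Jensen's and Markov's inequalities now give the answer to the open question.

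COROLLARY 1. *For unrestricted logistic regression in $\mathbb R^d$, with i.i.d. covariates from any distribution and $T\ge d$, the voting forecaster satisfies*

$$
ER_T\le768\,d\log(eT/d).
$$

*For every $0<\delta<1$, with probability at least $1-\delta$,*

$$
R_T\le768\,d\log(eT/d)+3\log(1/\delta).
$$

*The same bounds hold for any class and design satisfying Conditions 0–2.*

REMARKS. 1. If $R_T$ is not measurable, the bounds refer to its measurable majorant $3\log M_T$. The constants have not been optimized.

2. The statistic $M_T$, defined in (6.6), is nondecreasing in $T$. For an infinite i.i.d. sequence, apply Markov's inequality at $T=2^kd$ with failure probability $2^{-k-1}\delta$, for $k\ge0$. With probability at least $1-\delta$, we then have $R_T\le1542\,d\log(eT/d)+3\log(1/\delta)$ for all $T\ge d$ simultaneously.

3. Inequality (3.4) does not involve the responses. It says that the random expert follows each $f$ closely, in cumulative error, with a probability that is only polynomially small. We do not need an approximation of $f(X_t)$ that is uniformly accurate in $t$.

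3.3. *Other losses and more than two outcomes.* Because (3.4) is free of the responses, it can be used in other forecasting problems. Regret is defined as in (2.1), with the appropriate loss.

THEOREM 2. *Assume Condition 2 and let $T\ge d$.*

(i) *Let $\mathcal F$ satisfy Conditions 0 and 1. Let $L(a,y)$, $a\in[0,1]$, be a loss that is $\kappa$-Lipschitz in $a$. Suppose that $e^{-\eta L(a,y)}$ is concave in $a$ for every $y$, where $0<\eta\le4/\kappa$. Then some forecaster has expected worst-case regret at most $768\,\eta^{-1}d\log(eT/d)$.*

(ii) *Let $\mathcal P$ be a family of conditional distributions on $\{1,\dots,K\}$. Suppose that each class $\{p(k\mid\cdot):p\in\mathcal P\}$ satisfies Conditions 0 and 1. Then, under logarithmic loss, some forecaster has expected worst-case regret at most $768\,Kd\log(eT/d)$.*

PROOF. For (i), use the standard exponentially weighted average [5]. That is, replace $g_i[y_i]$ in (3.2) by $e^{-\eta L(g_i,y_i)}$. Let $W_t=E_*\exp(-\eta\sum_{i\le t}L(g_i,y_i))$. Concavity gives $W_t/W_{t-1}\le e^{-\eta L(q_t,y_t)}$, so the cumulative loss is at most $-\eta^{-1}\log W_T$. For every $f$,

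$$
\eta L(g_t,y_t)\le\eta L(f(X_t),y_t)+4\ell(f(X_t),g_t).
$$

By (3.4), the regret is at most $3\eta^{-1}\log M_T$. Now apply (3.3) and Jensen's inequality.

For (ii), take independent random experts $g^1,\dots,g^K$ for the $K$ classes, and let $\widetilde g_t(k)=g_t^k/\sum_jg_t^j$. Fix $p\in\mathcal P$ and put $\ell_t^j=\ell(p(j\mid X_t),g_t^j)$. Then $\sum_jg_t^j\le1+\sum_j\ell_t^j$. Hence, for every $k$,

$$
\log\frac{p(k\mid X_t)}{\widetilde g_t(k)}\le\ell_t^k+\sum_j\ell_t^j\le2\sum_j\ell_t^j.
$$

Mix the forecasts $\widetilde g_t$ as in (3.2). By independence and (3.4), the regret is at most $3\sum_j\log M_T^j$, where $M_T^j$ is the statistic for the $j$th class. The claim follows from (3.3). $\square$

3.4. *Can the rate be improved, and would one splitting suffice*? The first question has a negative answer, even if the design is known. The argument is the classical one of Shtarkov [15], included for completeness.

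PROPOSITION 1. *Let the covariates be i.i.d. and uniform on the standard basis of $\mathbb R^d$. For $\mathcal F_{\rm logit}$ and $T\ge d$, every forecaster has $ER_T\ge(d/12)\log(eT/d)$.*

PROOF. Given the covariates, $\prod_tq_t[y_t]$ is a probability on $\{0,1\}^T$. Therefore

$$
R_T\ge\log\sum_{y_1,\dots,y_T}\sup_f\prod_tf(X_t)[y_t]=\sum_{j=1}^d\log s(n_j),
$$

where $n_j$ counts the occurrences of the $j$th basis vector, $s(0)=1$, and

$$
s(n)=\sum_{k=0}^n\binom nk(k/n)^k(1-k/n)^{n-k}.
$$

For $n\ge1$, the two extreme terms equal 1, and every term is at least $(2n)^{-1/2}$ by Stirling's bounds. Thus $s(n)\ge\max(2,\sqrt{n/2})\ge(8n)^{1/6}$. A binomial variable is at least the integer part of its mean with probability at least $1/2$. Since $8\lfloor T/d\rfloor\ge eT/d$, the claim follows. $\square$

For the second question, consider the rule that replaces the average in (3.1) by one splitting: $S$ consists of the earlier rounds with the same parity as $t$. For either rule and $h\in\mathcal H$, let

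$$
D_T(h)=-\sum_{t=1}^T\log v_t(h(Z_t)\mid Z_t),
$$

where the votes are computed from the bits $b_i=h(Z_i)$. Lemma 2 below shows that $Ee^{3D_T(h)}$ grows polynomially when all splittings are used.

PROPOSITION 2. *For the odd–even rule, there are a binary class of VC dimension 1, a member $h$ and an i.i.d. sequence $(Z_t)$ such that $Ee^{3D_T(h)}\ge2^{T/2}$ for all even $T$.*

PROOF. On $[0,1]$, take the zero function $h$ and the indicators of single points of $(0,1]$. Let $Z_t=0$ with probability $1/2$, and otherwise let $Z_t$ be uniform. With probability $2^{-T}$, all even points are zero and the odd points are nonzero and distinct. On this event, in each odd round all hypotheses vanish on the held-out part, so $n_S(0\mid Z_t)=n_S(1\mid Z_t)=1$. Hence $D_T(h)\ge(T/2)\log2$, and $Ee^{3D_T(h)}\ge2^{-T}2^{3T/2}$. $\square$

**4. Examples.** In each case below, the covariates are i.i.d. from an arbitrary unknown distribution and the parameters are unrestricted.

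1. *Other links.* Replacing the logistic link by any continuous increasing bijection from $\mathbb R$ to $(0,1)$ only relabels the thresholds in $\mathcal H$. Corollary 1 therefore holds unchanged for probit and complementary log-log regression.

2. *Neural networks.* ReLU networks with $W$ weights and $L$ layers have pseudo-dimension $O(WL\log W)$ (Bartlett et al. [2]). With a logistic output unit, the expected regret is $O(WL\log W\log T)$, with no bound on weights or inputs.

3. *Squared loss.* For responses in $[0,1]$, Theorem 2(i) applies with $\eta=1/2$ and $\kappa=2$. Every class satisfying Conditions 0 and 1 has expected regret at most $1536\,d\log(eT/d)$.

4. *Multinomial logistic regression.* The class formed by the probabilities of any one outcome has finite pseudo-dimension, bounded in terms of the dimension and the number of outcomes (Karpinski and Macintyre [10]). Theorem 2(ii) gives regret of order $\log T$, with a constant depending only on these two numbers.

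**5. Concluding remarks.** The minimax expected regret of unrestricted logistic regression with an unknown i.i.d. design is of order $d\log(eT/d)$. Up to a universal constant, nothing is lost by not knowing the design distribution or the future covariates. The proof uses no convexity and no smoothness in the parameter, so it applies to every class of finite pseudo-dimension.

In [18], voting over many splittings inherits consistency from a single splitting. Here it gives more than a single splitting does, as Lemma 2 and Proposition 2 show.

The result is statistical, and we make no claim about efficient computation. An efficient forecaster with the same guarantee, the best leading constant, and the optimal dependence on the number of outcomes in the multinomial model remain to be found.

**6. Proof of Theorem 1.** We use two published facts. Let $\mathcal V\subset\{0,1\}^m$ have VC dimension at most $d$.

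(A) If $m\ge d$, then $|\mathcal V|\le(em/d)^d$ (Sauer [13]).

(B) At most $d|\mathcal V|$ unordered pairs of elements of $\mathcal V$ differ in exactly one coordinate (Haussler, Littlestone and Warmuth [8]).

The first two lemmas concern the vote (3.1) and its cumulative loss $D_T(h)$, defined in Section 3.4. Fix $h\in\mathcal H$ and points $Z_1,\dots,Z_T$. For disjoint index sets $S$ and $U$, let

$$
N(S,U)=\#\{(h'(Z_i))_{i\in U}:\ h'\in\mathcal H,\ h'(Z_i)=h(Z_i)\text{ for all }i\in S\}.
$$

This number is at least 1, since $h'=h$ is allowed. Write $\operatorname{ave}_t$ for the average over the $2^t$ splittings $(S,U)$ of $\{1,\dots,t\}$. Define

$$
\Phi_t=\operatorname{ave}_t\log N(S,U),\qquad
\alpha_t=\operatorname{ave}_{t-1}\log\frac{N(S,U\cup\{t\})}{N(S,U)}.
$$

Then $\Phi_0=0$, $\Phi_t\ge0$ and $0\le\alpha_t\le\log2$.

LEMMA 1. *We have $D_T(h)\le\log2+2\sum_{t=1}^T\alpha_t$.*

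PROOF. For a splitting $(S,U)$ of $\{1,\dots,t-1\}$,

$$
n_S(h(Z_t)\mid Z_t)=N(S\cup\{t\},U),\qquad n_S(0\mid Z_t)+n_S(1\mid Z_t)=N(S,U\cup\{t\}).
$$

By (3.1) and Jensen's inequality,

$$
-\log v_t(h(Z_t)\mid Z_t)\le-\log(1-\varepsilon_t)+\operatorname{ave}_{t-1}\log\frac{N(S,U\cup\{t\})}{N(S\cup\{t\},U)}. \tag{6.1}
$$

By the definition of $\alpha_t$,

$$
\operatorname{ave}_{t-1}\log N(S,U\cup\{t\})=\Phi_{t-1}+\alpha_t.
$$

The index $t$ is held out in exactly half of the splittings of $\{1,\dots,t\}$. Therefore

$$
\operatorname{ave}_{t-1}\log N(S\cup\{t\},U)=2\Phi_t-(\Phi_{t-1}+\alpha_t).
$$

The average in (6.1) thus equals $2\alpha_t+2\Phi_{t-1}-2\Phi_t$. Sum over $t$, and use $\Phi_0=0$, $\Phi_T\ge0$ and $\prod_{t\ge1}(1-\varepsilon_t)=1/2$. $\square$

The next proof combines the conditioning on the unordered sample from [18] with a reverse martingale argument. Such arguments have been applied to leave-one-out bounds in [16] and by Aden-Ali et al. [1].

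LEMMA 2. *If $Z_1,\dots,Z_T$ are exchangeable and $T\ge d$, then*

$$
E\max_{h\in\mathcal H}e^{3D_T(h)}\le(eT/d)^{256d}.
$$

PROOF. By exchangeability, it suffices to treat $Z_t=z_{\sigma(t)}$, where $z_1,\dots,z_T$ are fixed and $\sigma$ is a uniform random permutation. The loss $D_T(h)$ depends on $h$ only through $(h(z_1),\dots,h(z_T))$. By (A), there are at most $(eT/d)^d$ such vectors. Fix one of them and a corresponding $h$.

We first record a deterministic inequality. For disjoint $S$ and $U$, let $\mathcal V\subset\{0,1\}^U$ be the set counted by $N(S,U)$. Its VC dimension is at most $d$. For $i\in U$, let $e_i$ be the number of pairs in $\mathcal V$ that differ only in coordinate $i$. Then

$$
N(S,U\setminus\{i\})=|\mathcal V|-e_i,\qquad e_i\le|\mathcal V|/2.
$$

By convexity, $-\log(1-s)\le2s\log2$ for $0\le s\le1/2$. Together with (B), this gives

$$
\sum_{i\in U}\log\frac{N(S,U)}{N(S,U\setminus\{i\})}\le2d\log2. \tag{6.2}
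$$

Let $\mathcal G_t$ be the $\sigma$-field generated by $\sigma(t+1),\dots,\sigma(T)$. Because it averages over all splittings, $\alpha_t$ is symmetric in $Z_1,\dots,Z_{t-1}$. It is therefore determined by $\sigma(t)$ and the set $\{\sigma(1),\dots,\sigma(t)\}$. In particular, $\alpha_s$ is $\mathcal G_t$-measurable for $s>t$.

Given $\mathcal G_t$, the set $\{\sigma(1),\dots,\sigma(t)\}$ is known and $\sigma(t)$ is uniform on it. Choosing one of the $t$ indices and a splitting of the other $t-1$ is the same as choosing a splitting $(S,U)$ of all $t$ indices and an element of $U$. Hence, by (6.2),

$$
E(\alpha_t\mid\mathcal G_t)=\frac1{t\,2^{t-1}}\sum_{(S,U)}\ \sum_{i\in U}\log\frac{N(S,U)}{N(S,U\setminus\{i\})}\le\frac{4d\log2}{t}, \tag{6.3}
$$

where the outer sum runs over the $2^t$ splittings of $\{1,\dots,t\}$.

Put $a_t=\alpha_t/\log2\in[0,1]$. Since $64^a\le1+63a$ on $[0,1]$, (6.3) yields

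$$
E(64^{a_t}\mid\mathcal G_t)\le\exp\{252\min(1,d/t)\}.
$$

Lemma 1 gives $e^{3D_T(h)}\le8\prod_t64^{a_t}$. Condition successively on $\mathcal G_1,\mathcal G_2,\dots,\mathcal G_T$ to obtain

$$
Ee^{3D_T(h)}\le8\exp\Bigl\{252\sum_{t=1}^T\min(1,d/t)\Bigr\}\le8(eT/d)^{252d}.
$$

Finally, sum over the at most $(eT/d)^d$ vectors and use $8\le(eT/d)^{3d}$. $\square$

Reducing a real-valued class to its subgraphs through random thresholds is classical (see [7]). The next lemma shows that, with arcsine thresholds, the reduction also controls the worst-case logarithmic loss.

LEMMA 3. *For every history and every $p\in[0,1]$, we have $e^{\ell(p,g_t)}\le J_t(p)$.*

PROOF. We suppress $t$ and write $v(u)=v_t(1\mid(X_t,u))\in(0,1)$. It suffices to show that $G(0)+G(1)\le1$. Indeed, the definition of $g$ then gives $g[y]\ge G(y)\ge p[y]/J(p)$ for both values of $y$. We must therefore prove that

$$
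\frac{p}{J(p)}+\frac{1-r}{J(r)}\le1\qquad\text{for all }p,r\in[0,1]. \tag{6.4}
$$

If $p\le r$, this follows from $J\ge1$. Suppose that $p>r$, and let

$$
A=\int_r^p(v^{-2}-1)\,d\nu,\qquad B=\int_r^p((1-v)^{-2}-1)\,d\nu.
$$

The integrand defining $J$ is always at least 1. On $(r,p)$ it equals $v^{-2}$ for $J(p)$ and $(1-v)^{-2}$ for $J(r)$. Thus $J(p)\ge1+A$ and $J(r)\ge1+B$. After clearing denominators, we see that (6.4) follows from

$$
p-r\le rA+(1-p)B+AB. \tag{6.5}
$$

Write $p=\sin^2\varphi$ and $r=\sin^2\psi$ with $0\le\psi<\varphi\le\pi/2$, and put $s=\sin(\varphi-\psi)$. We have

$$
v^{-2}-1\ge\frac{2(1-v)}{v},\qquad(1-v)^{-2}-1\ge\frac{2v}{1-v}.
$$

By the Cauchy–Schwarz inequality,

$$
\sqrt{AB}\ge2\nu((r,p))=\frac4\pi(\varphi-\psi)\ge s.
$$

The inequality between the arithmetic and geometric means now gives

$$
\begin{aligned}
rA+(1-p)B+AB&\ge2s\sqrt{r(1-p)}+s^2\\
&=s\,(2\sin\psi\cos\varphi+\sin(\varphi-\psi))\\
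&=\sin(\varphi-\psi)\sin(\varphi+\psi)=p-r.
\end{aligned}
$$

This is (6.5). $\square$

We can now prove the theorem. Let $u_1,\dots,u_T$ be i.i.d. with law $\nu$ and independent of the covariates, and put $Z_t=(X_t,u_t)$. Write $E_u$ for expectation over the $u_t$ alone. Define

$$
M_T=E_u\max_{h\in\mathcal H}e^{3D_T(h)}. \tag{6.6}
$$

The points $Z_t$ are exchangeable by Condition 2, so Lemma 2 gives (3.3).

Fix the covariates and $f\in\mathcal F$. For given $u_1,\dots,u_T$, consider the path of the expert on which $b_t=h_f(Z_t)$ for every $t$. Along this path, put

$$
\xi_t=-\log v_t(h_f(Z_t)\mid Z_t),\qquad\ell_t=\ell(f(X_t),g_t),
$$

and let $D=\sum_t\xi_t=D_T(h_f)$ and $\Lambda=\sum_t\ell_t$. Given the thresholds, the random expert follows this path with probability $e^{-D}$. Discarding all other paths, we obtain

$$
E_*\exp\Bigl(-4\sum_{t=1}^T\ell(f(X_t),g_t)\Bigr)\ge E_ue^{-D-4\Lambda}. \tag{6.7}
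$$

Along the path, $\ell_t$ and $J_t$ are determined by $u_1,\dots,u_{t-1}$. By the definition of $J_t$ and Lemma 3,

$$
E_u(e^{2\xi_t-\ell_t}\mid u_1,\dots,u_{t-1})=J_t(f(X_t))\,e^{-\ell_t}\ge1.
$$

Iterating over $t$ gives $E_ue^{2D-\Lambda}\ge1$. Since

$$
2D-\Lambda=\tfrac14(-D-4\Lambda)+\tfrac34(3D),
$$

Hölder's inequality yields

$$
1\le(E_ue^{-D-4\Lambda})^{1/4}(E_ue^{3D})^{3/4}\le(E_ue^{-D-4\Lambda})^{1/4}M_T^{3/4}.
$$

Together with (6.7), this proves (3.4).

Finally, fix any responses $y_1,\dots,y_T$. The product of the forecasts (3.2) telescopes. Since $g_t[y_t]\ge f(X_t)[y_t]\,e^{-\ell(f(X_t),g_t)}$ and $\ell\ge0$, (3.4) gives

$$
\prod_{t=1}^Tq_t[y_t]=E_*\prod_{t=1}^Tg_t[y_t]\ge M_T^{-3}\prod_{t=1}^Tf(X_t)[y_t].
$$

The statistic $M_T$ depends neither on $f$ nor on the responses. Hence $R_T\le3\log M_T$, and Theorem 1 is proved. $\square$
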